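\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}
\def\R{\mathbb{R}}
\def\Bn{\mathbb{B}^n}
\def\Sp{\mathbb{S}}
\def\Cy{\mathcal{C}}
\def\z{\mathbf{z}}
\def\eps{\varepsilon}
\def\ot{\tilde o}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\title[Hardy--Schr\"odinger operator: Multiplicity beyond compactness]{The Hardy--Schr\"odinger Operator on Hyperbolic and Euclidean Domains: Multiplicity beyond the Compactness Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the critical Dirichlet problem
$$-\Delta u-\gamma\frac{u}{|x|^2}-\lambda u=\frac{|u|^{2^\star(s)-2}u}{|x|^s},\qquad 0<s<2,$$
on a bounded domain of $\R^n$ containing the origin, and its counterpart on the Poincar\'e ball. On general domains, infinitely many solutions were known only for $\gamma<\frac{(n-2)^2}{4}-4$, the range in which approximate solutions are compact. We show that multiplicity does not stop at this threshold. In every dimension $n\ge3$, for $s$ and then $\gamma<\frac{(n-2)^2}{4}$ outside countable sets, every smooth bounded domain carries infinitely many sign-changing solutions for each small $\lambda>0$. The same holds for every positive $\lambda$ in the coercive range when the boundary is close to the singularity; on the Poincar\'e ball, $\lambda$ may then have either sign. No symmetry is assumed. In particular, the stability of the Pohozaev obstruction in the low-dimensional range fails for sign-changing solutions. The solutions are towers of every height, built from nonradial bubbles whose nondegeneracy is proved by analytic continuation in $\gamma$.
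\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Bn$, $n\ge3$, be the unit ball with the hyperbolic metric $4(1-r^2)^{-2}g_{\rm Eucl}$, where $r=|x|$. The weights of Sandeep--Tintarev \cite{ST} are
$$V_q(r):=\frac{G'(r)^2(1-r^2)^2}{4(n-2)^2G(r)^{\frac{q+2}{2}}},\qquad G(r):=\int_r^1\frac{(1-t^2)^{n-2}}{t^{n-1}}\,dt .$$
Fix $0<s<2$ and $\gamma<\frac{(n-2)^2}{4}$, and put $p:=2^\star(s)=\frac{2(n-s)}{n-2}$. Near the origin, $V_2$ and $V_p$ are comparable to $r^{-2}$ and $r^{-s}$. On a domain $\Omega\Subset\Bn$ containing $0$, we look for solutions in $H^1_0(\Omega)$ of
\begin{equation}\label{hyp}
-\Delta_{\Bn}u-\gamma V_2u-\lambda u=V_p|u|^{p-2}u .
\end{equation}
The Euclidean model of this problem, on a bounded domain $\Omega\subset\R^n$ containing $0$, is
\begin{equation}\label{euc}
-\Delta u-\gamma\frac{u}{|x|^2}-\lambda u=\frac{|u|^{p-2}u}{|x|^s},\qquad u\in H^1_0(\Omega).
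\end{equation}

For $\gamma=s=0$, \eqref{euc} is the Brezis--Nirenberg problem \cite{BN}, for which Devillanova--Solimini \cite{DS} found infinitely many solutions when $n\ge7$ and $\lambda>0$. Cao--Yan \cite{CY} extended this to $s=0$ and
\begin{equation}\label{range}
0\le\gamma<\frac{(n-2)^2}{4}-4 .
\end{equation}
Ghoussoub--Mazumdar--Robert \cite{GMR} treated \eqref{hyp} and \eqref{euc} for $0<s<2$, again under \eqref{range}. All these proofs rest on the compactness of approximate solutions, and this is where \eqref{range} is needed. The remaining values of $\gamma$, which include every $\gamma\ge0$ when $n\le6$, are left open in \cite{GMR}. The threshold is a real one for radial functions: Esposito--Ghoussoub--Pistoia--Vaira \cite{EGPV} showed, for $s=0$ and small $\lambda$, that a ball has no radial sign-changing solution above it.

\subsection{Multiplicity of solutions}
Theorem \ref{th:bubble} below provides a countable set $\mathcal E(n,s)\subset\R$, which depends neither on $\Omega$ nor on $\lambda$. We call $(s,\gamma)$ \emph{generic} if $\gamma\notin\mathcal E(n,s)$ and
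$$\text{either }\ \gamma<\frac{(n-2)^2}{4}-1,\qquad\text{or }\ \gamma<\frac{(n-2)^2}{4}\ \text{ and $s$ is transcendental}.$$
Our main result is the following.

\begin{theorem}\label{th:main}
Let $n\ge3$, let $(s,\gamma)$ be generic, and let $\Omega\subset\R^n$ be a smooth bounded domain containing $0$. There are $\lambda_0,C>0$ such that, for every $\lambda\in(0,\lambda_0)$ and every integer $N\ge1$, problem \eqref{euc} has a sign-changing solution $u_N$ with
$$C^{-1}N\le\int_\Omega|\nabla u_N|^2\,dx\le CN .$$
In particular, \eqref{euc} has infinitely many solutions for each $\lambda\in(0,\lambda_0)$.
\end{theorem}

What has to be small is $\lambda d_\Omega^2$, where $d_\Omega$ is the Euclidean distance from $0$ to $\partial\Omega$. To make this uniform in the domain, we require
\begin{equation}\label{thick}
|B_{2d_\Omega}(0)\setminus\Omega|\ge c_0\,d_\Omega^{\,n}.
\end{equation}

\begin{theorem}\label{th:gen}
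Let $n\ge3$, let $(s,\gamma)$ be generic, and let $c_0>0$.
\begin{enumerate}
\item Let $\Lambda>0$ be such that $-\Delta-\gamma|x|^{-2}-\Lambda$ is coercive on a bounded domain $\Omega_0$. There is $\eps_0>0$ such that \eqref{euc} has sign-changing solutions of arbitrarily large energy whenever $0\in\Omega\subset\Omega_0$, \eqref{thick} holds, $0<\lambda\le\Lambda$ and $\lambda d_\Omega^2<\eps_0$.
\item Let $\lambda\in\R$ be such that $-\Delta_{\Bn}-\gamma V_2-\lambda$ is coercive on a domain $\Omega_0\Subset\Bn$. There is $\eps_0>0$ such that \eqref{hyp} has sign-changing solutions of arbitrarily large energy whenever $0\in\Omega\subset\Omega_0$, \eqref{thick} holds and $d_\Omega<\eps_0$.
\end{enumerate}
\end{theorem}

Statement (2) involves no condition on the sign of $\lambda$ or on the mass of the domain. For any real $\lambda$, it applies to all sufficiently small dilates of a given smooth domain.

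\subsection{Instability of the Pohozaev obstruction}
Suppose that $\Omega$ is star-shaped about $0$, so that \eqref{euc} has no nontrivial solution for $\lambda\le0$. When $\gamma>\frac{(n-2)^2}{4}-1$, it is proved in \cite{GMR} that positive solutions with a given energy bound are still absent for small $\lambda>0$. Theorem \ref{th:main} with $N=1$ shows that positivity is essential there.

\begin{coro}
Let $(s,\gamma)$ be generic and let $\Omega$ be smooth, bounded and star-shaped about $0$. Then \eqref{euc} has sign-changing solutions for all small $\lambda>0$, with energy bounded independently of $\lambda$.
\end{coro}

\begin{rem}
We do not settle the multiplicity question in full. An arbitrary $\lambda$ on a fixed domain is not covered, nor are the exceptional parameters. The set $\mathcal E(n,s)$ is not explicit, so we cannot certify that a prescribed pair $(s,\gamma)$ is generic.
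\end{rem}

\subsection{Towers of nonradial bubbles}
Towers of radial bubbles are constructed in \cite{EGPV} for $s=0$ and $\gamma<\frac{(n-2)^2}{4}-4$, with a smallness condition on $\lambda$ that depends on the height. We use instead bubbles with a dihedral symmetry of high order, which decay as fast as we wish. The idea of gaining decay from a sign-changing profile appears in the work of Sun--Wei--Yang \cite{SWY} and Fern\'andez--Medina--Neves--Pistoia \cite{FMNP} on the three-dimensional ball, for $\gamma=s=0$. See also \cite{NPW} for nodal profiles on general domains. Adding bumps one at a time, with constants independent of their number, is in the spirit of \cite{CPS,AW}.

Two difficulties are specific to our problem. First, the bubbles are not explicit. We prove that they are nondegenerate as $\gamma\to-\infty$, and transport this along an analytic curve, following ideas of Dancer \cite{Da1,Da2}. Second, a nonsymmetric boundary produces a slowly decaying radial tail. When $\gamma>\frac{(n-2)^2}{4}-1$, this tail can dominate the term $\lambda u$ deep in the tower, however small it is at first. Its effect is governed by a reflection and a transmission coefficient, which we show to be generically nonzero. The sign of each new bubble must then be adapted to the tail, and we select the signs by minimizing the energy.

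\section{Setting on the Cylinder}

Let $\Sp$ be the unit sphere of $\R^n$, let $\Cy:=\R\times\Sp$ have coordinates $(t,\sigma)$, and set
$$\nu:=\sqrt{\tfrac{(n-2)^2}{4}-\gamma},\qquad\nu_l:=\sqrt{\nu^2+l(l+n-2)},\qquad A:=-\Delta_{\Cy}+\nu^2,$$
$$\|w\|^2:=\int(|\nabla w|^2+\nu^2w^2),\qquad f(w):=|w|^{p-2}w,\qquad F(w):=|w|^p/p.$$
Since $p<\frac{2n}{n-2}$, the equation $Aw=f(w)$ is subcritical. The properties of $A^{-1}$ that we use are collected in Appendix A.

Fix $k\ge3$. Let $\phi:=\arg(\sigma_1+i\sigma_2)$ and
$$\kappa:=\nu_k,\qquad Y:=\mathrm{Re}\,(\sigma_1+i\sigma_2)^k,\qquad\Sigma:=\{\sigma\in\Sp:\ |\phi|<\pi/2k\}.$$
A \emph{$k$-bubble} is a solution $W\in H^1(\Cy)$ of $AW=f(W)$ which is even in $t$, positive in $\R\times\Sigma$, and odd across each of the $k$ hyperplanes on which $Y$ vanishes. We write $V:=f'(W)$ and $L:=A-V$.

The group $\R\times SO(n)$ acts on functions on $\Cy$. We regard an element $\xi$ of its Lie algebra as a skew-adjoint vector field, with $-\partial_t$ generating the translations. We define $\nu_\xi$ by $\xi e^{-\nu t}=\nu_\xi e^{-\nu t}$. The bubble is \emph{nondegenerate} if the kernel of $L$ in $H^1(\Cy)$ consists only of the functions $\xi W$.

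Call a function \emph{invariant} if it is even in $\sigma_2,\dots,\sigma_n$ and $\frac\pi k$-periodic in $\phi$. The rotation by $\frac\pi k$ acts on the span of $W$ and the $\xi W$ with eigenvalues $-1$ and $-e^{\pm i\pi/k}$. Hence
\begin{equation}\label{orth}
\int_{\Sp}gW\,d\sigma=\int_{\Sp}g\,\xi W\,d\sigma=0\qquad\text{for every invariant }g.
\end{equation}

If $W$ is nondegenerate, there is a unique invariant $\Phi\in e^{-\nu t}L^\infty(\Cy)$ such that
\begin{equation}\label{Phi}
\Phi=e^{-\nu t}+\Phi^\circ,\qquad\Phi^\circ:=A^{-1}(V\Phi).
\end{equation}
Indeed, $V$ decays exponentially, so $A^{-1}V$ is compact on this space. A solution of the homogeneous equation decays, by iteration, and so vanishes by \eqref{orth}. Note that $L\Phi=0$. The \emph{transmission} and \emph{reflection} coefficients are
\begin{equation}\label{coef}
\tau:=\lim_{t\to+\infty}e^{\nu t}\Phi=1+\frac{1}{2\nu|\Sp|}\int e^{\nu t}V\Phi,\qquad\rho:=-\frac12\int e^{-\nu t}V\Phi .
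\end{equation}
We shall see that $V=O(e^{-(p-2)\kappa|t|})$. We define $\rho$ only when $(p-2)\kappa>2\nu$. In that case $\Phi^\circ=O(e^{-\nu|t|})$, both pointwise and in $H^2$ on slabs of unit length.

\begin{theorem}[Nondegenerate bubbles]\label{th:bubble}
For $n\ge3$ and $0<s<2$, there is a countable set $\mathcal E(n,s)$ such that, if $\gamma\notin\mathcal E(n,s)$, then $\nu\notin\{\frac12,1\}$ and for every $k\ge3$ there is a nondegenerate $k$-bubble with $\tau\ne0$. If moreover $s$ is transcendental and $(p-2)\kappa>2\nu$, this bubble has $\rho\ne0$.
\end{theorem}

Now consider a family of problems, indexed by $\eps\to0$,
\begin{equation}\label{cyl}
Aw=f(w)+q(t,w),\qquad q(t,w):=h(t)w+b(t)f(w),\qquad w\in H^1_0(D).
\end{equation}
Here $D$, $h$, $b$ and the function $\omega$ below depend on $\eps$. The constants $c_1>0$, $\alpha\in(0,2]$ and $h_0,b_0\in\R$ do not. We assume:
\begin{enumerate}
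\item[{\bf(H1)}] $D\subset\Cy$ is open and contains $\{t>0\}$, and $|\{-1<t<0\}\setminus D|\ge c_1$.
\item[{\bf(H2)}] $|h|+|b|\le1/c_1$ on $D$, and $\|w\|^2-\int hw^2\ge c_1\|w\|^2$ on $H^1_0(D)$.
\item[{\bf(H3)}] There is a positive function $\omega(t)$ such that, uniformly on each half-line $[-R,\infty)$ as $\eps\to0$,
$$\omega\to0,\qquad\omega'/\omega\to-\alpha,\qquad(h,b,h',b')/\omega\to(h_0,b_0,-\alpha h_0,-\alpha b_0).$$
\end{enumerate}
Put $\mu:=\sqrt{\nu^2+1}$, so that $\max\{1,\nu\}<\mu<\nu_1$. We take $k$ so large that
\begin{equation}\label{klarge}
\kappa\ge8\mu\qquad\text{and}\qquad(p-2)(\kappa-4\mu)\ge5\mu .
\end{equation}

\begin{theorem}[Towers of every height]\label{th:tower}
Assume {\rm(H1)--(H3)} and \eqref{klarge}. Let $W$ be a nondegenerate $k$-bubble such that
$$Q:=\int e^{-\alpha t}\Big(\frac{h_0}{2}W^2+b_0F(W)\Big)>0 .$$
Suppose that either $2\nu>\alpha$, or $2\nu<\alpha$ and $\rho\tau\ne0$. Then, for all small $\eps$ and all $N\ge1$, problem \eqref{cyl} has a solution $W_1+\dots+W_N+r$, where $W_j$ is a rotated copy of $W$ centered at $t=T_j$. As $\eps\to0$, we have $\|r\|\to0$, $T_1\to\infty$ and $T_{j+1}-T_j\to\infty$, uniformly in $N$ and $j$.
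\end{theorem}

\section{Construction and Nondegeneracy of the Bubbles}

In this section and the next, $p$ and $k$ are fixed and $\nu$ varies.

\begin{proposition}\label{prop:curve}
There is a continuous curve $\zeta\in\R\mapsto(\nu,W)$ of $k$-bubbles, which has an analytic reparametrization near each point, and along which $\nu$ takes every positive value. The bubble is nondegenerate except at a discrete set of $\zeta$.
\end{proposition}

The function space is specified in Step 3.4. Bubbles exist for every $\nu$: minimize $\|w\|$ on the unit sphere of $L^p$ in $H^1_0(\R\times\Sigma)$, using Steiner symmetrization in $t$ for compactness, then rescale and reflect.

\step{3.1} {\it Let $\xi_i:=\sigma_1\partial_i-\sigma_i\partial_1$ for $2\le i\le n$. Every $k$-bubble is even in $\sigma_2$ and invariant under $O(n-2)$ acting on $(\sigma_3,\dots,\sigma_n)$. In $\R\times\Sigma$, we have $\partial_tW<0$ for $t>0$ and $\xi_iW<0$ for $\sigma_i>0$.}

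\smallskip
We use the method of moving planes \cite{BeN}, which is standard in the variable $t$. For the other variables, consider the cap $\{\sigma\in\Sigma:\arg(\sigma_1+\sqrt{-1}\,\sigma_i)>\phi_0\}$, where $\phi_0>0$. Reflection in its bounding hyperplane increases $\sigma_1$ and does not increase $|\sigma_2|$, so it maps the cap into $\Sigma$. The maximum principle holds for thin caps, and for large $|t|$ because $W\to0$. We can therefore decrease $\phi_0$ to $0$. The same applies with $-\sigma_i$ in place of $\sigma_i$, and in every direction of $\R^{n-2}$. \qed

\smallskip
Thus $W$ is largest at $x_*:=(0,e_1)$. Since $\partial_tW$ and $\xi_iW$ solve $L\psi=0$, the quadratic form of $L$ is nonnegative on functions supported in any one of the above halves of $\R\times\Sigma$. The maximum principle and the Liouville theorem of Gidas--Spruck \cite{GS}, applied after rescaling at $x_*$, give
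\begin{equation}\label{sup}
\nu^2\le W(x_*)^{p-2}\le C(1+\nu^2).
\end{equation}

Let $U$ be the positive solution of $-\Delta U+U=U^{p-1}$ in $\R^n$ that tends to $0$ at infinity and is largest at $0$. It is unique and radial. The operator $L_U:=-\Delta+1-f'(U)$ has one negative eigenvalue, with a radial eigenfunction, and its kernel is spanned by the $\partial_iU$ \cite{GNN,Kw,NT}. By \emph{spike variables} we mean that lengths are multiplied by $\nu$ and $W$ by $\nu^{-2/(p-2)}$. In these variables, $\mathsf r$ denotes the distance to the $2k$ reflected images of $x_*$.

\step{3.2} {\it As $\nu\to\infty$, in spike variables, $W\to U$ near $x_*$ and $|W|+|\nabla W|\le C_\theta e^{-\theta\mathsf r}$ for each $\theta<1$. For large $\nu$ the $k$-bubble is unique.}

\smallskip
By \eqref{sup}, a subsequence converges to a bounded positive solution $v$ of $-\Delta v+v=v^{p-1}$, nonincreasing in each $|x_i|$. The limit $\bar v$ of $v$ as $x_i\to\infty$ has a nonnegative linearized form on $\R^n$. Testing with $\bar v\chi$ gives $(p-2)\int\bar v^p\chi^2\le\int\bar v^2|\nabla\chi|^2$. By H\"older's inequality, $\int_{B_R}\bar v^p\le CR^{n-2p/(p-2)}\to0$. Hence $v\to0$ at infinity and $v=U$.

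By Step 3.1, $W$ is then uniformly small where $\mathsf r$ is large, and the maximum principle gives the decay. If there were two bubbles along a sequence $\nu\to\infty$, their difference, normalized in $L^\infty$, would converge to a nonzero element of $\ker L_U$ that is even in every variable. There is no such element. \qed

\step{3.3} {\it For large $\nu$ the $k$-bubble is nondegenerate.}

\smallskip
Let $\mathfrak q$ be the form of $L$ on $H^1(\R\times\Sigma)$, with no boundary condition. Consider the following classes of functions: those even in all of $t,\sigma_2,\dots,\sigma_n$; those odd in $t$; and those odd in a given $\sigma_i$ with $i\ge3$. For large $\nu$, none of them contains a plane on which $\mathfrak q\le0$. Otherwise, by Step 3.2, we would obtain such a plane for $L_U$ in the corresponding class. Let $\psi\in\ker L$. We may assume that $\psi$ has a definite parity in each of $t,\sigma_3,\dots,\sigma_n$.

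\smallskip\noindent{\it Case 1: $\psi$ is even in all these variables.} On each of the $2k$ wedges, split $\psi=\psi_e+\psi_o$ into its even and odd parts about the bisecting hyperplane. The sum of $\mathfrak q(\psi_e)+\mathfrak q(\psi_o)$ over the wedges is $0$. Since $W$ vanishes on the walls, $\mathfrak q(\psi_e,W)=0$, while $\mathfrak q(W)<0$. Thus $\mathfrak q(\psi_e)>0$ unless $\psi_e=0$. On a half-wedge, $\xi_2W$ has one sign, vanishes on the bisector and has zero normal derivative on the wall. It is therefore a ground state, and $\mathfrak q(\psi_o)\ge0$ with equality only for multiples of $\xi_2W$. So $\psi$ is a multiple of $\xi_2W$ on each wedge, and by continuity on $\Cy$.

\smallskip\noindent{\it Case 2: $\psi$ is odd in $t$, or in some $\sigma_i$ with $i\ge3$.} Split the complexified class into sectors $\psi(\phi+\frac\pi k)=e^{i\vartheta}\psi(\phi)$, where $\vartheta\in\frac\pi k\mathbb Z$ and $|\vartheta|\le\pi$. Let $e(\vartheta)=e(-\vartheta)$ be the minimum of $\|\psi\|^2/\int V|\psi|^2$ in the sector. A sector has at most one nonpositive direction. So it meets $\ker L$ only if $e(\vartheta)=1$, and then in a line.

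We claim that $e$ is strictly increasing on $[0,\pi]$. We may restrict to functions with $\psi(-\phi)=\overline{\psi(\phi)}$. These are the functions on $0<\phi<\frac{\pi}{2k}$ with values in $\R$ at $\phi=0$ and in $e^{i\vartheta/2}\R$ at $\phi=\frac\pi{2k}$. Let $0\le\vartheta'<\vartheta$ be consecutive values, let $\psi$ be a minimizer for $\vartheta$, and let $\angle\in[0,\frac\pi2]$ be the angle between the lines $\R\psi$ and $\R$. Then $|\psi|e^{i\angle\vartheta'/\vartheta}$ is admissible for $\vartheta'$, has the same modulus, and has no more energy. If $e(\vartheta')=e(\vartheta)$, both functions are minimizers whose argument is locally constant. By unique continuation, each takes its values in one real line on all of $\Cy$. This is impossible in a sector with phase in $(0,\pi)$, and at least one of $\vartheta,\vartheta'$ is such a phase. The claim follows.

Now $\partial_tW$ lies in the sector $\pi$, and the two rotation derivatives that are odd in $\sigma_i$ account for the sectors $\pm(\pi-\frac\pi k)$. By the claim, there are no other elements in the kernel. \qed

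\step{3.4} {\it Proof of Proposition \ref{prop:curve}.}

\smallskip
First let $\nu$ range over a compact subset of $(0,\infty)$. Any local limit of bubbles tends, as $t\to\infty$, to a solution $\bar v\ge0$ of the Dirichlet problem on $\Sigma$ with nonnegative linearized form. Testing with $\bar v$ gives $\bar v=0$. By monotonicity, $W\to0$ as $|t|\to\infty$, uniformly over all bubbles.

Next, $0\le AW\le CW$ in $\R\times\Sigma$. Hence $W$ is comparable to its image under the Dirichlet heat semigroup at a fixed time. At a large time, the heat kernel of $\Sigma$ is comparable to $Y(\sigma)Y(\sigma')$ (Appendix A). Thus $W\le CY$ everywhere, and $W\ge cY$ at $t=0$. Comparison gives $cYe^{-\kappa|t|}\le W\le CYe^{-\kappa'|t|}$ for every $\kappa'<\kappa$. Inserting this in $W=A^{-1}f(W)$ yields
\begin{equation}\label{tail}
c\le v:=\frac{e^{\kappa|t|}W}{Y}\le C,\qquad W=e^{-\kappa|t|}(c_WY+o(1))\quad\text{as }|t|\to\infty,
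\end{equation}
with $c_W>0$. By Schauder estimates, the expansion can be differentiated twice.

Let $\mathcal X$ be the space of functions in $L^\infty(\R\times\Sigma)$ that are even in $t,\sigma_2,\dots,\sigma_n$. The bubbles are exactly the zeros of
$$\mathcal T(\nu,v):=v-Y^{-1}e^{\kappa|t|}A^{-1}\big[(Ye^{-\kappa|t|})^{p-1}v^{p-1}\big]$$
in $\{\nu>0,\ v\in\mathcal X,\ \inf v>0\}$. On this set $v\mapsto v^{p-1}$ is analytic. By Appendix A, $\mathcal T$ is an analytic compact perturbation of the identity. By \eqref{tail}, its zero set is compact over compact sets of $\nu$.

For large $\nu$ the zero set is a single arc, on which $\partial_v\mathcal T$ is invertible. Extend this arc by Theorem \ref{th:dancer}. The resulting curve is not a loop. Its other half cannot return to the arc and is not relatively compact, so $\inf\nu=0$ along it.

The stabilizer of $Y$ in $O(n)$ fixes $W$, by Step 3.1, and the converse follows from \eqref{tail}. So the functions $\xi W$ always span a space of dimension $2n-2$. Along the curve, $A^{-1}V$ is an analytic family of compact operators on $L^2(\Cy)$. The condition $\dim\ker L>2n-2$ is locally the vanishing of minors of an analytic matrix. It therefore holds either everywhere or on a discrete set, and Step 3.3 excludes the first case. \qed

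\section{The Reflection and Transmission Coefficients}

By Appendix A and the analytic Fredholm theorem, $e^{\nu t}\Phi\in L^\infty$ is meromorphic along the curve of Proposition \ref{prop:curve}, and so is $\tau$.

\step{4.1} {\it For large $\nu$ we have $\tau\ne0$, and also $\rho\ne0$ if $p>4$.}

\smallskip
We work in spike variables, so that $A=1-\Delta$ and $\Phi=e^{-t}+A^{-1}V\Phi$. Let $\mathsf G$ be the Green's function of $A$. The integral of $e^{\pm(t-t')}\mathsf G(x,x')$ over a cross-section is at most $\frac12$, and $\mathsf G\le Ce^{-{\rm dist}/2}$ at distances larger than $1$. Put $m:=\sup e^t|\Phi|$ and $Z:=\partial_t|W|$. Multiplying the equation for $\Phi$ by $VZ$ gives
$$\int e^{-t}|W|^{p-1}=\int V\Phi\,(Z-A^{-1}VZ).$$
Since $L\partial_tW=0$, we have $Z-A^{-1}VZ=-2A^{-1}(1_{\{\mp W>0\}}VZ)$ on $\{\pm W>0\}$. By Step 3.2,
$$c\le Cm\iint_{W(x)W(x')<0}e^{-c(\mathsf r+\mathsf r')}e^{t'-t}\,\mathsf G(x,x')\le Cm\,e^{-c'\nu}.$$
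For the last inequality, either $\mathsf r+\mathsf r'$ exceeds a small multiple of $\nu$, or $x$ and $x'$ are near different spikes. Hence $m$ grows exponentially in $\nu$.

The region $\{\mathsf r>R\}$ contributes at most $Cme^{-cR}$ to $e^tA^{-1}V\Phi$. So, along a subsequence, $\Phi/m$ converges near $x_*$ to some $\psi\ne0$ with $|\psi|\le e^{-t}$ and $\psi=(1-\Delta)^{-1}f'(U)\psi$. By iteration, $\psi$ decays. By invariance, it is a multiple of $\partial_tU$. Dominated convergence shows that $m^{-1}\int e^tV\Phi$ tends to a nonzero multiple of $\int e^tU^{p-1}$. If $p>4$, the same holds for $m^{-1}\int e^{-t}V\Phi$. Returning to the original variables only introduces powers of $\nu$, so $|\tau|\to\infty$, and $|\rho|\to\infty$ if $p>4$. \qed

\smallskip
If $p<4$, then $\rho$ is not defined for large $\nu$. We shall continue it meromorphically and find a pole. Assume that $p\in(2,4)$ is transcendental. Let $\Gamma$ be the set of functions of $\nu$ of the form
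\begin{equation}\label{expo}
\beta=j_0(p-2)\kappa+\sum_{l>k}j_l(\nu_l-\kappa),\qquad j_0,j_l\in\{0,1,2,\dots\},
\end{equation}
where the sum is finite. Let $\Gamma^*$ be the subset where $j_0\ge1$. The functions $\nu_l$, $l\ge0$, are linearly independent, because those with $l\ge1$ have distinct branch points. So the representation \eqref{expo} is unique.

Near a point of the curve, an \emph{expansion of order $m$} of a family of functions on $\{t\le0\}$ is a decomposition $\sum c_\beta(\sigma)e^{\beta t}+e^{mt}g$. Here the sum is finite, and $c_\beta$ and $g$ are meromorphic in $\zeta$ with values in $L^\infty$. We always take $m$ different from the values of the exponents at that point, and keep only the exponents below $m$. The coefficients are then unique.

\step{4.2} {\it There is a meromorphic function $\varrho$ along the curve such that, locally and for $m$ slightly larger than $\nu$,
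\begin{equation}\label{expPhi}
\Phi=e^{-\nu t}+\sum_{\beta\in\Gamma^*}c_\beta e^{(\beta-\nu)t}+\varrho\,e^{\nu t}+e^{mt}g
\end{equation}
is an expansion of order $m$. Where $(p-2)\kappa>2\nu$, we have $\rho=-\nu|\Sp|\varrho$.}

\smallskip
By Appendix A, $A^{-1}$ preserves expansions and adds the exponents $\nu_l$, provided no exponent of the source is identically equal to some $\nu_l$. Applied to $W=A^{-1}f(W)$, this first gives $v=c_W+O(e^{ct})$ for some $c>0$, analytically in $\zeta$.

Suppose that $v$ has an expansion of order $m$ with exponents in $\Gamma$. By Taylor's formula at $c_W$, so does every power of $v$. Then $f(W)$ has exponents in $\kappa+\Gamma^*$, and none of these is a $\nu_l$. So $v$ has an expansion of every order below $m+(p-2)\kappa$. By induction, $v$ has expansions of all orders with exponents in $\Gamma$. The only exponents with $j_0=0$ that occur are $0$ and the $\nu_l-\kappa$.

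It follows that $V=(p-1)|Y|^{p-2}e^{(p-2)\kappa t}v^{p-2}$ has expansions with exponents in $\Gamma^*$. The same induction, applied to \eqref{Phi}, gives \eqref{expPhi} for $\nu<m<\min\{\nu_1,\nu+(p-2)\kappa\}$. If $(p-2)\kappa>2\nu$, then $\varrho=\lim_{t\to-\infty}e^{-\nu t}\Phi^\circ=(2\nu|\Sp|)^{-1}\int e^{-\nu t}V\Phi$. \qed

\step{4.3} {\it The function $\varrho$ is not identically zero.}

\smallskip
Let $v_*(\sigma)$ be the coefficient of $e^{(\nu_{k+2}-\kappa)t}$ in $v$. For large $\nu$ we have $\nu_{k+2}<(p-1)\kappa$, and $2\nu_{k+2}Yv_*$ is the component of degree $k+2$ of $\int e^{-\nu_{k+2}t}f(W)\,dt$. The spherical harmonic
$$Y':=Y\Big(\sigma_1^2+\sigma_2^2-\tfrac{2(k+1)}{n-2}(\sigma_3^2+\dots+\sigma_n^2)\Big)$$
has degree $k+2$, and $Y'(e_1)=1$. By Step 3.2, $\int e^{-\nu_{k+2}t}f(W)Y'>0$ for large $\nu$. Hence $v_*\not\equiv0$.

Let $\beta_*:=(p-2)\kappa+j(\nu_{k+2}-\kappa)$, with $j$ even. At any given $\nu$, we have $\beta_*>2\nu$ if $j$ is large. For fixed $j$, $\beta_*-2\nu\to-\infty$ as $\nu\to\infty$, because $p<4$. So we can choose $j$ and a root $\nu_*$ of $\beta_*=2\nu$ as large as we wish. In particular, $\Phi$ is analytic in $\nu$ near $\nu_*$.

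The number $\nu_*$ is transcendental, since otherwise $p$ would be algebraic. A nonzero rational combination of the functions $\nu_l$ has only algebraic zeros. So the values of the $\nu_l$ at $\nu_*$ are linearly independent over $\mathbb Q$. Substituting $(p-2)\kappa=2\nu-j(\nu_{k+2}-\kappa)$ in \eqref{expo}, we see that distinct elements of $\Gamma$ take distinct values at $\nu_*$.

The exponent $\beta_*$ has $j_0=1$. Its coefficient in $V$ is therefore
$$V_*=(p-1)\binom{p-2}{j}c_W^{\,p-2-j}\,|Y|^{p-2}v_*^{\,j},$$
and $V_*$ is also the coefficient of $e^{(\beta_*-\nu)t}$ in $V\Phi$. The mean $\overline V_*$ over $\Sp$ is nonzero, because $j$ is even and $p$ is not an integer. From $A\Phi=V\Phi$, the mean of $c_{\beta_*}$ equals $\overline V_*/(\beta_*(2\nu-\beta_*))$. It has a pole at $\nu_*$.

Suppose that $\varrho\equiv0$. Let $i\ge1$ be the highest order of a pole at $\nu_*$ among the $c_\beta$ and $g$. Multiply \eqref{expPhi} by $(\nu-\nu_*)^i$ and evaluate at $\nu_*$. We obtain a nontrivial relation among exponentials with distinct exponents below $m$ and a term $O(e^{mt})$. Letting $t\to-\infty$ gives a contradiction. \qed

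\medskip\noindent{\bf Proof of Theorem \ref{th:bubble}:} For each $k$, the points of the curve where $W$ is degenerate or $\tau=0$ form a discrete set. If $s$ is transcendental, then so is $p$, and by Steps 4.1--4.3 the zeros of $\rho$ are countable too. Let $\mathcal E(n,s)$ consist of the corresponding values of $\gamma$, for all $k$, together with those for which $\nu\in\{\frac12,1\}$. \qed

\section{Estimates on the Reduced Problem}

We now assume the hypotheses of Theorem \ref{th:tower}. \emph{All constants and error terms are uniform in the number $N$ of bubbles.} Unless stated otherwise, $o(\cdot)$ refers to $\eps\to0$. Functions in $H^1_0(D)$ are extended by zero, and $|g|_t$ is the $H^1$ norm of $g$ on $(t,t+1)\times\Sp$. Set
$$I(w):=\frac12\|w\|^2-\int\Big(\frac h2w^2+(1+b)F(w)\Big),\qquad E:=\frac12\|W\|^2-\int F(W).$$

Let $M$ be the $SO(n)$-orbit of $c_WY$ in $L^2(\Sp)$. It is a compact manifold contained in a sphere, and $M=-M$. By Step 3.4, the orbit of $W$ is parametrized by $z=(T,y)\in\R\times M$, with $W_z=e^{-\kappa|t-T|}(y+o(1))$ as $|t-T|\to\infty$. We write $\Phi_z$ for the corresponding copy of $\Phi$.

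Let $\Pi_D$ be the orthogonal projection of $H^1(\Cy)$ onto $H^1_0(D)$. By (H1) and the maximum principle, for $T\ge1$,
\begin{equation}\label{proj}
\|W_z-\Pi_DW_z\|\asymp e^{-\kappa T},\qquad|W_z-\Pi_DW_z|\le Ce^{-\kappa T}e^{-\nu|t|}.
\end{equation}
Put $\mathcal P_1(z):=\frac12\|W_z-\Pi_DW_z\|^2-Q\omega(T)$. Define $T_*$ by $e^{-2\kappa T_*}=\omega(T_*)$, so that $T_*\to\infty$. Since $2\kappa>\alpha$ and $Q>0$, we can fix $R_0$ such that $X:=[T_*-R_0,T_*+R_0]\times M$ satisfies
\begin{equation}\label{well}
\min_{\partial X}\mathcal P_1\ge\min_X\mathcal P_1+c\,\omega(T_*).
\end{equation}

A \emph{configuration} is a sequence $\z=(z_1,\dots,z_N)$, $z_j=(T_j,y_j)$, with $z_1\in X$, such that the numbers
$$\delta_1:=e^{-\kappa T_1},\qquad\delta_j:=e^{-\kappa(T_j-T_{j-1})/2}\quad(j\ge2)$$
satisfy $\delta_j\le\delta_{j-1}/2$. Write $W_j:=W_{z_j}$, $\Phi_j:=\Phi_{z_j}$ and $\mathcal K_j:=\ker(A-f'(W_j))$. Fix a cutoff $\chi_0(t)$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$, and put $\bar w:=\chi_0\sum W_j$. Fix also a nonzero $\varpi\ge0$ in $C_c^\infty(-1,1)$, and put $\varpi_j:=\varpi(t-T_j)$. We consider the system
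\begin{equation}\label{sys}
I'(w)=\sum_j\varpi_jZ_j,\qquad\int\varpi_j(w-W_j)Z=0\quad\text{for all }j\text{ and }Z\in\mathcal K_j,
\end{equation}
with unknowns $w\in H^1_0(D)$ and $Z_j\in\mathcal K_j$.

\begin{proposition}\label{prop:LS}
For small $\eps$, \eqref{sys} has a unique solution in a ball of fixed radius about $(\bar w,0)$ in $H^1_0\times\ell^2$. It is $C^1$ in $\z$, and $w-\bar w=o(1)$ in $H^1\cap L^\infty$. On this ball the linearized system has a uniformly bounded inverse. The distance from a point of the ball to the solution is at most $C$ times the residual of that point in $H^{-1}\times\ell^2$.
\end{proposition}

\noindent{\it Proof:} For one bubble on $\Cy$ with $q=0$, the linearized system is invertible by nondegeneracy. On $\{t<T_1/2\}$, $I''(\bar w)$ is coercive by (H2). Take a partition of unity in $t$ with one function for this region and one for each bubble, all with derivatives $o(1)$. Summing the squares of the localized estimates gives a uniform a priori estimate for the linearized system at $\bar w$. This system is self-adjoint, hence invertible. Moreover,
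$$\|I''(\bar w+g)-I''(\bar w)\|\le C(\|g\|+\|g\|^{p-2}),$$
and the residual of $(\bar w,0)$ is $o(1)$ because the gaps increase at least linearly. The contraction principle applies. The $L^\infty$ estimate follows from subcritical regularity. \qed

\medskip
Let $w=w(\z)$ be this solution, and put
$$r:=w-\sum_jW_j,\qquad\mathcal J(\z):=I(w),\qquad c_j(\xi):=\int\varpi_jZ_j\,\xi W_j .$$
Thus $c_j$ is a covector at $z_j$, and $|c_j|\asymp\|Z_j\|$. If $z_j$ moves along $\xi$, differentiating the constraints gives $\int\varpi_j(\dot w-\xi w)Z=0$ for $Z\in\mathcal K_j$, and $\int\varpi_i\dot wZ=0$ for $Z\in\mathcal K_i$, $i\ne j$. Hence $\partial_{z_j}\mathcal J(\xi)=\int\varpi_jZ_j\,\xi w$, and so
\begin{equation}\label{grad}
|\partial_{z_j}\mathcal J|\asymp|c_j|.
\end{equation}

Let $K\ge1$ and $0<\eta\le\frac12$. We say that $\z$ is \emph{$(K,\eta)$-tame at $j$}, with amplitude $a_j\in\R$, if
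\begin{equation}\label{tame}
\omega(T_j)+a_j^2\le K\delta_j^2,\qquad|r-a_j\Phi_j|_t\le\eta\,\delta_je^{\mu|t-T_j|}\quad\text{for all }t\in\R,
\end{equation}
and, when $j\ge2$, $\delta_j\le\eta\delta_{j-1}$. For $j\ge2$, the energy of the $j$-th bubble will be modelled by
$$\mathcal P_j(T,y):=-2\kappa e^{-\kappa(T-T_{j-1})}\langle y,y_{j-1}\rangle+\rho a_j^2e^{-2\nu(T-T_j)}-Q\omega(T_j)e^{-\alpha(T-T_j)} .$$
In the rest of this section, constants may depend on $K$, and $\ot(\cdot)$ refers to the limit in which both $\eps$ and $\eta$ tend to $0$. For a variation with $z_1$ fixed, put $|\dot\z|_\delta^2:=\sum_{j\ge2}\delta_j^2|\dot z_j|^2$.

\begin{proposition}\label{prop:force}
Suppose that $\z$ is $(K,\eta)$-tame at every index. Then:
\begin{enumerate}
\item $c_j=d\mathcal P_j(z_j)+\ot(\delta_j^2)$ for $j\ge2$. For $j=N$, only tameness at $N$ is needed.
\item $\|\dot r\|\le C|\dot\z|_\delta$.
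\item The matrix $\big(\nabla_{z_i}c_j/(\delta_i\delta_j)\big)_{i,j\ge2}$ differs by $\ot(1)$, as an operator on $\ell^2$, from the block diagonal matrix with blocks $\delta_j^{-2}\nabla^2\mathcal P_j(z_j)$.
\end{enumerate}
\end{proposition}

The proof takes four steps. When $j\ge2$ is fixed, we translate and rotate so that $T_j=0$ and $W_j=W$, and we write $\delta,a$ for $\delta_j,a_j$ and $\psi:=w-W$.

\step{5.1} {\it Estimates in a window.} Define $\ell$ by $e^{-(\kappa-2\mu)\ell}=\delta$. By \eqref{klarge}, $\ell\le\frac23(T_j-T_{j-1})$. The \emph{window} of $j$ is $\{|t|\le\ell+1\}$. Let $\chi(t)$ be a cutoff supported in it and equal to $1$ for $|t|\le\ell$.

Within a bounded distance of the window, the other bubbles contribute $O(\delta^2e^{\kappa|t|})=O(\delta e^{2\mu|t|})$. So $|\psi|_t\le C\delta e^{2\mu|t|}$ there. We also have $A\psi=f(w)-f(W)+q(t,w)+\varpi Z_j$, and testing this equation gives $\|Z_j\|\le C\delta$. By elliptic estimates and \eqref{klarge}, in the window,
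\begin{equation}\label{win}
|\psi|+\|\psi\|_{H^2((t,t+1)\times\Sp)}\le C\delta e^{2\mu|t|},\qquad(|W|+|\psi|)^{p-2}\le Ce^{-5\mu|t|}.
\end{equation}
There we also have $|h|+|b|+|h'|+|b'|\le C\delta^2e^{3\mu|t|}$.

Let $\|g\|_j$ be the supremum of $e^{-2\mu|t|}|g|_t$ over the window. The windows have bounded overlap, so $\sum_j\|g\|_j^2\le C\|g\|^2$. If $i\ne j$ and $|g|_t\le e^{-\kappa|t-T_i|}+\delta_ie^{-\nu|t-T_i|}$, then the definition of $\ell$ gives
\begin{equation}\label{cross}
\|g\|_j\le C\delta_i\Big(\min\Big\{\frac{\delta_i}{\delta_j},\frac{\delta_j}{\delta_i}\Big\}+e^{-\nu|T_i-T_j|}\Big).
\end{equation}
The matrix in parentheses has row and column sums $\ot(1)$.

Since $f$ need not be $C^2$, we use the identity
$$(f'(w)-V)\,\xi W=\xi\big(f(w)-f(W)\big)-f'(w)\,\xi\psi .$$
Multiply it by $\chi g$ and integrate by parts. By \eqref{win}, a unit slab contributes at most $C\delta e^{-3\mu|t|}|g|_t$. By \eqref{tame}, $\psi=a\Phi+\ot(\delta)$ in $H^1_{\rm loc}$. Hence the integral is $O(\delta\|g\|_j)$, and
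\begin{equation}\label{key}
\int\chi(f'(w)-V)\,\xi W\,g=a\langle L\xi\Phi,\chi g\rangle+\ot(\delta)\|g\|_j,
\end{equation}
where $\langle L\xi\Phi,g\rangle=-\int V(\Phi\,\xi g+g\,\xi\Phi)$. Since $\int V\Phi\,\xi\Phi^\circ=\int A\Phi^\circ\,\xi\Phi^\circ=0$, we have
\begin{equation}\label{rhoid}
\langle L\xi\Phi,\Phi\rangle=4\nu_\xi\rho .
\end{equation}

\step{5.2} {\it Proof of (1).} Testing \eqref{sys} with $\chi\xi W$ gives
\begin{equation}\label{force}
c_j(\xi)=\int\psi\,[A,\chi]\xi W-\int\chi\big(f(w)-f(W)-V\psi\big)\xi W-\int\chi\,q(t,w)\,\xi W .
\end{equation}
The first integral is supported at the two ends of the window. There $r$ contributes $O(\delta e^{(\mu-\kappa)\ell})=O(\delta^2e^{-\mu\ell})$, and the bubbles other than $W_{j-1}$ contribute $\ot(\delta^2)$. For $W_{j-1}$, use \eqref{tail} and the formula
\begin{equation}\label{wr}
\int g\,[A,\chi]Z=\int\chi'\,(Z\partial_tg-g\partial_tZ).
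\end{equation}
For $g=e^{-\kappa t}y'$ and $Z=e^{\kappa t}y$, the left end of the window contributes $-2\kappa\langle y,y'\rangle$ to \eqref{wr}. We thus obtain the derivative along $\xi$ of the first term of $\mathcal P_j$.

For the second term, apply \eqref{key} with $W+\theta\psi$ in place of $w$ and with $g=\psi$, and integrate over $\theta\in(0,1)$. By \eqref{rhoid}, this term is $-2\nu_\xi\rho a^2+\ot(\delta^2)$. By (H3) and dominated convergence, the third term is $\alpha Q\omega(T_j)+o(\delta^2)$ for $\xi=-\partial_t$, and $o(\delta^2)$ for a rotation. This proves (1).

The same bounds show that, at every $\psi$ satisfying \eqref{win}, the right-hand side of \eqref{force} has a derivative in the direction $\dot\psi$ of size at most
\begin{equation}\label{lip}
C\delta_j\|\dot\psi\|_j .
\end{equation}

\step{5.3} {\it Proof of (2).} Let each $z_j$ move along a generator $\xi^j$ with $|\xi^j|\le C|\dot z_j|$. In the frame of $z_j$, put
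$$\Xi_j:=\xi^jW+a(\xi^j-\nu_{\xi^j})\Phi=\xi^jW+a(\xi^j-\nu_{\xi^j})\Phi^\circ .$$
We claim that
\begin{equation}\label{dotw}
\Big\|\dot w-\sum_j\Xi_j\Big\|=\ot(1)\,|\dot\z|_\delta ,
\end{equation}
which implies (2). By Proposition \ref{prop:LS}, it suffices to estimate the residual of $\chi_0\sum\Xi_j$ in the differentiated system \eqref{sys}. For one index and a unit generator $\xi$,
$$\big(A-f'(w)-q_w\big)\Xi_j=\big[aL\xi\Phi-(f'(w)-V)\xi W\big]-a(f'(w)-V)(\xi-\nu_\xi)\Phi^\circ-q_w\Xi_j .$$
Each term is $\ot(\delta)$ in $H^{-1}$, even after multiplication by $e^{\nu|t|/2}$. For the bracket, use \eqref{key} in the window and $e^{-(\kappa-\nu/2)\ell}=o(\delta)$ outside it. For the other terms, $f'(w)-V$ and $q_w$ are bounded and tend to $0$ locally, and $q_w\xi W=O(\delta^2)$ in the window, with the same weight. The cutoff $\chi_0$ contributes $o(\delta)$, and the motion of $\varpi_j\mathcal K_j$ contributes $O(|c_j|)=O(\delta^2)$.

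The $j$-th constraint has residual
$$\int\varpi(\Xi_j-\xi w)Z=-a\nu_\xi\int\varpi\Phi Z+\ot(\delta)=\ot(\delta),$$
by \eqref{orth}. The $i$-th constraint, $i\ne j$, has residual $o(\delta)e^{-\nu|T_i-T_j|/2}$. Because of the exponential weights, these residuals add in $\ell^2$ by the Cauchy--Schwarz inequality. This proves \eqref{dotw}.

\step{5.4} {\it Proof of (3).} Differentiate \eqref{force} in the frame moving with $z_j$, keeping $\chi$ fixed in that frame. Write $\xi':=\xi^j$, so that $\dot\psi=\dot w-\xi'w$. By \eqref{dotw}, \eqref{cross} and \eqref{lip}, the part $\dot w-\Xi_j$ contributes $\ot(1)|\dot\z|_\delta$ to the $\ell^2$ norm of $(\dot c_j/\delta_j)_j$. The remaining part is
$$\Xi_j-\xi'w=-a\nu_{\xi'}\Phi-\xi'(r-a\Phi)-\sum_{i\ne j}\xi'W_i .$$
Normalize $|\xi'|=1$. In the first term of \eqref{force}, only $-\xi'W_{j-1}$ matters, as in Step 5.2. For the second term, note that $\delta^{-1}(\Xi_j-\xi'w+a\nu_{\xi'}\Phi)$ is bounded in $\|\cdot\|_j$ by \eqref{win}, and tends to $0$ in $L^2_{\rm loc}$. It therefore tends to $0$ weakly in $H^1_{\rm loc}$. By \eqref{key} and \eqref{rhoid}, this term contributes $4\nu_\xi\nu_{\xi'}\rho a^2+\ot(\delta^2)$. In the third term, $\dot\psi$ contributes $O(\delta^3)$, and the shift of $h$ and $b$ is computed from (H3).

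Up to $\ot(\delta^2)$, these three contributions are the Lie derivatives along $\xi'$ of the three terms of $d\mathcal P_j$. Together with (1), this gives (3). \qed

\medskip
The next proposition describes the tail left behind by the last bubble.

\begin{proposition}\label{prop:tail}
Suppose that $\z$ is $(K,\eta)$-tame at $N$. There are a fixed $\nu'\in(\nu,\mu)$ and a number $\bar a=\tau a_N+\ot(\delta_N)$ such that, for $t\ge2$,
$$|r(T_N+t,\cdot)-\bar ae^{-\nu t}|\le C\big(|\bar a|e^{-\nu't}+\delta_Ne^{-\mu t}\big).$$
The same bound holds in $H^1$ on unit slabs. Moreover, $|\bar a|\le C\delta_N$, and $\bar a$ is continuous on the set of such configurations.
\end{proposition}

\noindent{\it Proof:} Take $T_N=0$, $\delta:=\delta_N$ and $\psi:=w-W_N$. For $t\ge1$ we have $\psi=r+O(\delta^2e^{-\kappa t})$ and
$$|A\psi|\le m|\psi|+C\delta^2e^{-\kappa t},\qquad m:=C\big(e^{-5\mu t}+|\psi|^{p-2}+\omega\big).$$
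Also $\psi=o(1)$ there, and $\psi=O(\delta)$ on bounded intervals, as in Step 5.1. The maximum principle gives $|\psi|\le C\delta e^{-\nu t/2}$. Hence $m\le Ce^{-2(\nu'-\nu)t}$ if $\nu'$ is close to $\nu$. The barrier $e^{-\nu t}-e^{-\nu't}$ then gives $|\psi|\le C\delta e^{-\nu t}$.

Cut $\psi$ off to the left of a large fixed $R$, and let $g$ be the image of the result under $A$. For $t\ge R+1$ we get $\psi=\bar ae^{-\nu t}+\widetilde{\mathsf G}*g$, where $\widetilde{\mathsf G}(t):=\mathsf G(t)-\frac{1}{2\nu}e^{-\nu t}\Pi_0$ in the notation of Appendix A. This convolution is bounded on $e^{-\beta t}L^\infty$ for $\nu<\beta<\nu_1$. For $\epsilon'>0$, let $\Lambda:=(|\bar a|+\epsilon')e^{-\nu't}+\delta e^{-\mu t}$. Then $S:=\sup_{t\ge R+1}|\psi-\bar ae^{-\nu t}|/\Lambda$ is finite, and
$$S\le C_R+CS\sup_{t\ge R}m .$$
For $R$ large this bounds $S$. Letting $\epsilon'\to0$ gives the pointwise estimate, and elliptic estimates give the one in $H^1$.

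Compare this estimate with \eqref{tame} at a large value of $t$. Letting $\eta,\eps\to0$ and then $t\to\infty$ gives $\bar a=\tau a_N+\ot(\delta)$. Finally, $e^{\nu t}r\to\bar a$ uniformly in $\z$, so $\bar a$ is continuous. \qed

\section{Construction of the Towers and Proof of Theorem \ref{th:tower}}

For each $z_1\in X$, we solve the equations $c_2=\dots=c_N=0$ by induction on $N$. We then minimize over $z_1$ and over the choices made. Put $\iota:=1$ if $2\nu<\alpha$, and $\iota:=0$ otherwise.

\step{6.1} {\it A problem in one variable.} Let
$$g_\pm(\theta,u):=\mp\frac{e^{-\kappa u}}{\kappa}+\theta\,\frac{e^{-2\nu u}}{2\nu}-\frac{e^{-\alpha u}}{\alpha}.$$
If $\iota=0$, we shall use only the minus sign, the value $\theta=0$, and the nondegenerate critical point $u_-(0):=0$.

Suppose that $\iota=1$. Then $\partial_ug_\pm=e^{-2\nu u}(\theta_\pm(u)-\theta)$, where
$$\theta_\pm(u):=e^{-(\alpha-2\nu)u}\pm e^{-(\kappa-2\nu)u}.$$
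The function $\theta_+$ decreases from $+\infty$ to $0$. Let $u_+$ be its inverse. The function $\theta_-$ increases from $-\infty$ to its maximum $\hat\theta>0$, attained at some $\hat u$. Let $u_-$ be the inverse of this increasing branch. In both cases, put $m_\pm(\theta):=g_\pm(\theta,u_\pm(\theta))$.

We have $m_+>0$ and $m_-(0)<0$. On the other hand, $g_-(\hat\theta,\cdot)$ is decreasing and $u_+(\hat\theta)>\hat u$. Hence
$$m_-(\hat\theta)>g_-(\hat\theta,u_+(\hat\theta))>m_+(\hat\theta).$$
We can therefore fix $0<\theta_1<\theta_2<\hat\theta$ such that
\begin{equation}\label{switch}
m_-(\theta_1)<m_+(\theta_1),\qquad m_+(\theta_2)<m_-(\theta_2).
\end{equation}
The intervals $J_-:=(-\infty,\theta_2]$ and $J_+:=[\theta_1,\infty)$ cover $\R$. For $\theta\in J_\pm$ and $u=u_\pm(\theta)$, we have
\begin{equation}\label{unif}
u\le C,\qquad e^{-\alpha u}+|\theta|e^{-2\nu u}\asymp e^{-\kappa u}\asymp|\partial_u^2g_\pm(\theta,u)| .
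\end{equation}
This follows from compactness for bounded $\theta$, and from $|\theta|\sim e^{-(\kappa-2\nu)u}$ as $|\theta|\to\infty$.

\medskip
We say that $\z$ is \emph{$(K,\eta)$-balanced at $j$} if it is $(K,\eta)$-tame at $j$ and
$$\delta_j^2\le K\big(\omega(T_j)+\iota a_j^2\big),\qquad\big\|\nabla^2\mathcal P_j(z_j)^{-1}\big\|\le K\delta_j^{-2},$$
the last condition being required only for $j\ge2$. The constants are chosen in the following order. First, $K$ is large in terms of $R_0$ and the constants in \eqref{unif}. Next, $\eta$ is small in terms of $K$. Finally, $\eps$ is small.

An \emph{$N$-tower} will be a configuration produced by Steps 6.2--6.5. Each is $(K/2,\eta/2)$-balanced at every index and satisfies $c_2=\dots=c_N=0$.

\step{6.2} {\it The first bubble.} Let $z_1\in X$, so that $\delta_1^2\asymp\omega(T_1)$, and put $\mathsf v:=W_1-\Pi_DW_1$. We have
$$I'(\Pi_DW_1)=f(W_1)-f(\Pi_DW_1)-q(t,\Pi_DW_1).$$
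By \eqref{proj}, (H2) and (H3), the residual of $(\Pi_DW_1,0)$ in \eqref{sys} is $o(\delta_1)$. So $r=-\mathsf v+o(\delta_1)$, and $(z_1)$ is $(K/3,o(1))$-balanced with $a_1=0$. Since $\int f(W_1)\mathsf v=\|\mathsf v\|^2$, expanding the energy gives
\begin{equation}\label{E1}
\mathcal J(z_1)=E+\mathcal P_1(z_1)+o(\delta_1^2).
\end{equation}
These are the $1$-towers.

\step{6.3} {\it Placing a new bubble.} Let $\z^N$ be an $N$-tower, with solution $w^N$, remainder $r^N$ and tail amplitude $\bar a$. If $\iota=1$, then $\tau\ne0$. So, by Proposition \ref{prop:tail} and the choice of $\eta$,
\begin{equation}\label{pass}
\delta_N^2\asymp\omega(T_N)+\iota\bar a^2 .
\end{equation}
Define $d_0>0$, $P$ and $\theta$ by
$$P:=2\kappa^2|y_N|^2e^{-\kappa d_0}=\alpha Q\,\omega(T_N+d_0),\qquad\theta:=2\iota\nu\rho\,\bar a^2e^{-2\nu d_0}/P .$$
Then $d_0\to\infty$. Choose a sign such that $\theta\in J_\pm$, or the minus sign if $\iota=0$. Put
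$$u:=u_\pm(\theta),\qquad d:=d_0+u,\qquad z=(T,y):=(T_N+d,\pm y_N),$$
and let $\delta:=e^{-\kappa d/2}$ and $a:=\bar ae^{-\nu d}$.

By \eqref{unif}, either $u$ is bounded or $e^{-(\kappa-2\nu)d}\le C\bar a^2$. So $d\to\infty$. Since $u\le C$, (H3) gives $\alpha Q\omega(T)=Pe^{-\alpha u}+o(\delta^2)$. If $\iota=0$, then $a^2=o(\omega(T))$, by \eqref{pass} and $2\nu>\alpha$. If $\iota=1$, then $2\nu\rho a^2=P\theta e^{-2\nu u}$ and $\rho\ne0$. In both cases, for $\z^0:=(\z^N,z)$ and $a_{N+1}:=a$, we get
\begin{equation}\label{new}
\begin{gathered}
\omega(T)+a^2\asymp\omega(T)+\iota a^2\asymp\delta^2,\qquad\big\|\nabla^2\mathcal P_{N+1}(z)^{-1}\big\|\le C\delta^{-2},\\
\mathcal P_{N+1}(z)=Pm_\pm(\theta)+o(\delta^2),\qquad d\mathcal P_{N+1}(z)=o(\delta^2).
\end{gathered}
\end{equation}
For the Hessian in $y$, note that $\langle y,\pm y_N\rangle=|y_N|^2-\frac12|y\mp y_N|^2$ on $M$. The constants in the first line of \eqref{new} do not depend on $K$.

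Since $2\mu>\max\{\alpha,2\nu\}$, \eqref{pass} and \eqref{new} give
$$\delta=o(\delta_N),\qquad\delta_Ne^{-\mu d}=o(\delta).$$
Use \eqref{tame} for $t\le T_N+2$ and Proposition \ref{prop:tail} for $t\ge T_N+2$. We obtain
\begin{equation}\label{in}
\big|r^N-ae^{-\nu(t-T)}\big|_t\le o(\delta)\,e^{\mu|t-T|}\qquad\text{for all }t.
\end{equation}

\step{6.4} {\it Let $\Upsilon:=W_z+a\Phi^\circ_z$. Then
\begin{equation}\label{add}
\|w(\z^0)-w^N-\Upsilon\|=o(\delta),\qquad\mathcal J(\z^0)=\mathcal J(\z^N)+E+\mathcal P_{N+1}(z)+o(\delta^2).
\end{equation}}

We work in the frame of $z$, with the window and the cutoff $\chi$ of Step 5.1. Where $\chi\ne1$, the $H^1$ norm of $\Upsilon$ is $o(\delta)$. In the window, $|w^N|\le C\delta e^{2\mu|t|}$, so that $|w^N|^{p-2}\le Ce^{-5\mu\ell}$ by \eqref{klarge}. By \eqref{in}, $\psi:=w^N+a\Phi^\circ$ equals $a\Phi+o(\delta)$ locally.

Put $\tilde w:=w^N+\chi_0\Upsilon$. We have $A\Upsilon=f(W)+aV\Phi$. In $L^2$ of the window,
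$$f(\tilde w)-f(W)-aV\Phi,\qquad f(w^N),\qquad q(t,\tilde w)-q(t,w^N)$$
are all $o(\delta)$. Hence $I'(\tilde w)=I'(w^N)+o(\delta)$ in $H^{-1}$. The constraints hold up to $o(\delta)$ in $\ell^2$, the last one by \eqref{orth}. Proposition \ref{prop:LS} gives the first assertion.

Let $\tilde I(w):=I(w)-I'(w^N)[w]$. We have $I'(w^N)=\varpi_1Z_1$, and $w^N$ and $w(\z^0)$ satisfy the same first constraint. Since also $\tilde I'(\tilde w)=o(\delta)$, we get
$$\mathcal J(\z^0)-\mathcal J(\z^N)=\tilde I(\tilde w)-\tilde I(w^N)+o(\delta^2).$$
With $B(v,g):=F(v+g)-F(v)-f(v)g$, the right-hand side equals
$$\frac12\|\Upsilon\|^2-\int\chi B(w^N,\Upsilon)-\int\chi\Big(\frac h2\Upsilon^2+bB(w^N,\Upsilon)\Big)+o(\delta^2).$$
The last integral is $Q\omega(T)+o(\delta^2)$. By \eqref{orth}, $\|\Upsilon\|^2=\|W\|^2+a^2\int V\Phi\Phi^\circ$. Furthermore,
\begin{align*}
B(w^N,\Upsilon)={}&F(W)+B(W,\psi)+\big[f(W)w^N-f(w^N)W\big]\\
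&+af(W)\Phi^\circ-F(w^N)-af(w^N)\Phi^\circ .
\end{align*}
Integrate against $\chi$. The second line gives $o(\delta^2)$, and $B(W,\psi)$ gives $\frac{a^2}{2}\int V\Phi^2+o(\delta^2)$. Since $I'(w^N)[\chi W]=0$, the bracket gives
$$-\int w^N[A,\chi]W+O(\delta^3)=2\kappa\delta^2\langle y,y_N\rangle+o(\delta^2),$$
by \eqref{wr}. Adding these terms and using \eqref{coef} proves \eqref{add}. \qed

\step{6.5} {\it Closing the induction.} By \eqref{new}, \eqref{in} and \eqref{add}, $\z^0$ is $(K/3,o(1))$-balanced at $N+1$. The remainder has changed by $O(\delta)=o(\delta_N)$, so $\z^0$ is $(K/2,2\eta/3)$-balanced at the other indices.

Proposition \ref{prop:force}(1) gives $c_{N+1}(\z^0)=o(\delta^2)$. For $2\le j\le N$ we have $c_j(\z^N)=0$, and \eqref{lip} gives $|c_j(\z^0)|\le C\delta_j\|w(\z^0)-w^N\|_j$. With \eqref{add} and \eqref{cross}, we conclude that
$$\big|\big(c_j(\z^0)/\delta_j\big)_{2\le j\le N+1}\big|_{\ell^2}=o(\delta).$$

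Keep $z_1$ and the amplitudes fixed. In normal coordinates, consider the ball $|\z-\z^0|_\delta\le\eta'\delta$, where $\eta'$ is small in terms of $K$ and $\eta$. By Proposition \ref{prop:force}(2) and a continuity argument, every point of this ball is $(K,\eta)$-balanced. By Proposition \ref{prop:force}(3), the derivative of $(c_j/\delta_j)_{j\ge2}$ in the variables $\delta_jz_j$ stays close to a fixed matrix whose inverse has norm at most $K$. Here the weights $\delta_j$ are frozen at $\z^0$. So the ball contains a unique zero $\z^{N+1}$. This zero is nondegenerate, and $|\z^{N+1}-\z^0|_\delta=o(\delta)$. By \eqref{grad}, \eqref{new} and \eqref{add},
\begin{equation}\label{incr}
\mathcal J(\z^{N+1})=\mathcal J(\z^N)+E+Pm_\pm(\theta)+o(\delta^2),\qquad|Pm_\pm(\theta)|\le C\delta^2 .
\end{equation}

It remains to check that the errors do not accumulate. When the index $j$ is created, it is $(K/3,o(1))$-balanced. Since $\delta_{i+1}=o(\delta_i)$ uniformly, all later steps together change $r$ by $\sum_{i>j}O(\delta_i)=o(\delta_j)$, and they move $z_j$ and $z_{j-1}$ by $o(1)$. So $\z^{N+1}$ is $(K/2,\eta/2)$-balanced at every index, for $\eps$ below a threshold that does not depend on $N$. This completes the induction.

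\step{6.6} {\it Minimization.} Fix $N$. An $N$-tower is determined by $z_1\in X$ and by the signs chosen in Step 6.3. If $\iota=1$, each choice is subject to the condition $\theta\in J_\pm$. For given signs, the tower and the successive values of $\theta$ depend continuously on $z_1$. This follows from the continuity of $\bar a$, and from the uniqueness and nondegeneracy in Step 6.5. Since $J_\pm$ are closed, the $N$-towers form a nonempty compact set. Let $\z$ minimize $\mathcal J$ on it.

By \eqref{E1} and \eqref{incr}, every $N$-tower has energy $NE+\mathcal P_1(z_1)+o(\delta_1^2)$. Hence $z_1\notin\partial X$, by \eqref{well}.

Suppose that $\iota=1$ and that, at some stage, $\theta$ is the endpoint of the chosen interval $J_\pm$. Choose the other sign at that stage, and continue in any admissible way up to height $N$. For both signs we have $\delta^2\asymp P$. By \eqref{incr}, each later stage contributes $E$, with a total error $o(P)$. By \eqref{switch}, the energy decreases by at least $cP$. This contradicts minimality.

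The same signs are therefore admissible for all first points near $z_1$. By the implicit function theorem, the corresponding towers form a $C^1$ family. On this family $\partial_{z_j}\mathcal J=0$ for $j\ge2$, by \eqref{grad}. Minimality then gives $\partial_{z_1}\mathcal J=0$, and so $c_1=0$. Thus $w(\z)$ solves \eqref{cyl}, and Theorem \ref{th:tower} is proved. \qed

\section{Proof of Theorems \ref{th:main} and \ref{th:gen}}

It suffices to treat an arbitrary sequence of data along which $\lambda d_\Omega^2\to0$ in the Euclidean case, or $d_\Omega\to0$ in the hyperbolic case. Write $x=d_\Omega e^{-t}\sigma$, and let $D$ be the image of $\Omega\setminus\{0\}$. The map $u\mapsto w=|x|^{\frac{n-2}2}u$ identifies $H^1_0(\Omega)$ with $H^1_0(D)$, and
$$\|w\|^2=\int_\Omega\Big(|\nabla u|^2-\gamma\frac{u^2}{|x|^2}\Big)dx\asymp\int_\Omega|\nabla u|^2dx .$$
Condition \eqref{thick} gives (H1), and coercivity on $\Omega_0$ will give (H2). The solutions of Theorem \ref{th:tower} change sign and satisfy $\|w\|^2\asymp N$. Below, $\alpha$ is $1$ or $2$. Since $(s,\gamma)$ is generic, we have $2\nu\ne\alpha$, and $\rho\tau\ne0$ when $2\nu<\alpha$. It remains to check (H3) and the sign of $Q$.

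\medskip\noindent{\bf Case 1: the Euclidean problem.} Equation \eqref{euc} becomes \eqref{cyl} with $b=0$ and $h=\omega=\lambda d_\Omega^2e^{-2t}$. So (H3) holds with $\alpha=2$, $h_0=1$ and $b_0=0$, and $Q>0$. This proves Theorem \ref{th:gen}(1). A fixed smooth domain satisfies \eqref{thick} for some $c_0$, so Theorem \ref{th:main} follows as well.

\medskip\noindent{\bf Case 2: the hyperbolic problem.} Here $r=|x|$ again. Put
$$w:=c\Big(\frac{2r}{1-r^2}\Big)^{\frac{n-2}{2}}u,\qquad\Theta(r):=\frac{(1-r^2)^{n-2}}{(n-2)r^{n-2}G(r)} .$$
By the conformal covariance of the Laplacian, for a suitable constant $c>0$, \eqref{hyp} becomes \eqref{cyl} with
$$h=\gamma(\Theta^2-1)+\frac{(4\lambda-n(n-2))r^2}{(1-r^2)^2},\qquad b=\Theta^{\frac{p+2}2}-1 .$$
Take $\omega:=\Theta-1$. Integrating $G$ term by term shows that, as $r\to0$,
$$\omega\sim2r\quad(n=3),\qquad\omega\sim4r^2\ln\tfrac1r\quad(n=4),\qquad\omega\sim\tfrac{2(n-2)}{n-4}r^2\quad(n\ge5),$$
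and that these expansions can be differentiated. Hence (H3) holds with $\alpha=1$ if $n=3$, with $\alpha=2$ if $n\ge4$, and with
$$h_0=\frac{\alpha^2}{2}-2\nu^2+\frac{2(n-4)^+}{n-2}\lambda,\qquad b_0=\frac{p+2}{2}.$$

Multiplying $AW=f(W)$ by $\partial_tW$ gives, for every $t$,
$$\int_{\Sp}\Big((\partial_tW)^2-|\nabla_\sigma W|^2-\nu^2W^2+\frac2p|W|^p\Big)d\sigma=0 .$$
Testing the equation with $e^{-\alpha t}W$ gives
$$\int e^{-\alpha t}\Big((\partial_tW)^2+|\nabla_\sigma W|^2+\Big(\nu^2-\frac{\alpha^2}{2}\Big)W^2-|W|^p\Big)=0 .$$
Eliminating $(\partial_tW)^2$, we find
$$Q=\int e^{-\alpha t}\Big(|\nabla_\sigma W|^2+\frac{(n-4)^+}{n-2}\lambda W^2\Big).$$
The first Dirichlet eigenvalue of $\Sigma$ is $k(k+n-2)$. So $Q>0$ for large $k$, whatever the sign of $\lambda$. This proves Theorem \ref{th:gen}(2). \qed

\section{Appendices}

\subsection{Appendix A: Green's function}
We treat two cases together. In the first, the cross-section is $\Sp$, $\mathcal B:=L^\infty(\Sp)$ and $l_0:=0$. In the second, it is $\Sigma$ with Dirichlet conditions, $\mathcal B:=Y\cdot L^\infty(\Sigma)$ and $l_0:=k$.

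A Dirichlet eigenfunction of $\Sigma$ extends by reflection to a harmonic polynomial divisible by $Y$. So in both cases the projection $\Pi_l$ onto harmonics of degree $l$ has norm at most $C(1+l)^C$ on $\mathcal B$, and $\Pi_{l_0}$ has rank one. This gives the large-time behavior of the heat kernel used in Step 3.4. The heat semigroup is a contraction on $\mathcal B$ and is compact at positive times. The operator $A^{-1}$ is the convolution in $t$ with
$$\mathsf G(t)=\int_0^\infty\frac{e^{-t^2/4t'-\nu^2t'}}{\sqrt{4\pi t'}}\,e^{t'\Delta_\sigma}\,dt'=\sum_{l\ge l_0}\frac{e^{-\nu_l|t|}}{2\nu_l}\Pi_l .$$
The integral shows that $\mathsf G(t)$ is compact on $\mathcal B$, norm continuous in $t$, and holomorphic in $\nu$ near $(0,\infty)$. The series, used for $|t|\ge1$, shows that for $m\notin\{\nu_l\}$,
\begin{equation}\label{green}
\mathsf G(t)=\sum_{\nu_l<m}\frac{e^{-\nu_l|t|}}{2\nu_l}\Pi_l+O(e^{-m|t|}),
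\end{equation}
locally uniformly in complex $\nu$. We use two consequences.

\smallskip\noindent{\bf(i)} Let $c>0$. For bounded $\mathcal B$-valued functions, $A^{-1}$ maps the weight $e^{-(\nu_{l_0}+c)|t|}$ to the weight $e^{-\nu_{l_0}|t|}$. When $l_0=0$, it also maps $e^{-\nu t-c|t|}$ to $e^{-\nu t}$. After conjugation by the weights, these maps are holomorphic in $\nu$. They are compact, because their kernels are dominated by $Ce^{-c|t'|}$ and have limits as $t\to\pm\infty$.

\smallskip\noindent{\bf(ii)} Let $m>-\nu_{l_0}$, and let $g$ be $O(e^{mt})$ for $t\le0$ and bounded for $t\ge0$. By \eqref{green}, on $\{t\le0\}$,
$$A^{-1}g=\sum_{\nu_l<m}\frac{e^{\nu_lt}}{2\nu_l}\int e^{-\nu_lt'}\Pi_lg\,dt'+O(e^{mt}).$$
If instead $g=1_{\{t<0\}}e^{\beta t}g_0$, with $g_0\in\mathcal B$ and $\beta>-\nu_{l_0}$, then on $\{t\le0\}$
$$A^{-1}g=e^{\beta t}(-\Delta_\sigma+\nu^2-\beta^2)^{-1}g_0+\sum_{\nu_l<m}\frac{e^{\nu_lt}\,\Pi_lg_0}{2\nu_l(\beta-\nu_l)}+O(e^{mt})$$
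for every $m>|\beta|$. The coefficients and remainders are meromorphic in $(\nu,\beta)$, with poles only where $\beta=\nu_l$.

\subsection{Appendix B: Analytic continuation}
The following result is due to Dancer \cite{Da1} and Buffoni--Toland \cite[Chapter 9]{BT}. For its formulation as an implicit function theorem, see \cite[Appendix B]{CWW}.

\begin{theorem}\label{th:dancer}
Let $\mathcal X$ be a Banach space, let $\mathcal O\subset\R\times\mathcal X$ be open, and let $\mathcal T:\mathcal O\to\mathcal X$ be real analytic, with $\partial_v\mathcal T$ Fredholm of index zero. Through any zero at which $\partial_v\mathcal T$ is invertible there passes a continuous curve of zeros, parametrized by $\R$. This curve has an injective analytic reparametrization near each point, and $\partial_v\mathcal T$ is invertible along it outside a discrete set of parameters. Either the curve is a closed loop, or it is injective outside that discrete set and neither of its halves is relatively compact in $\mathcal O$.
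\end{theorem}

\begin{thebibliography}{99}
\bibitem{AW} W. Ao and J. Wei, \emph{Infinitely many positive solutions for nonlinear equations with non-symmetric potentials}, Calc. Var. Partial Differential Equations 51 (2014).
\bibitem{BeN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991).
\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983).
\bibitem{BT} B. Buffoni and J. Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.
\bibitem{CY} D. Cao and S. Yan, \emph{Infinitely many solutions for an elliptic problem involving critical Sobolev growth and Hardy potential}, Calc. Var. Partial Differential Equations 38 (2010).
\bibitem{CPS} G. Cerami, D. Passaseo and S. Solimini, \emph{Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients}, Comm. Pure Appl. Math. 66 (2013).
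\bibitem{CWW} R. M. Chen, S. Walsh and M. H. Wheeler, \emph{Global bifurcation for monotone fronts of elliptic equations}, arXiv:2005.00651.
\bibitem{Da1} E. N. Dancer, \emph{Global structure of the solutions of non-linear real analytic eigenvalue problems}, Proc. London Math. Soc. 27 (1973).
\bibitem{Da2} E. N. Dancer, \emph{Real analyticity and non-degeneracy}, Math. Ann. 325 (2003).
\bibitem{DS} G. Devillanova and S. Solimini, \emph{Concentration estimates and multiple solutions to elliptic problems at critical growth}, Adv. Differential Equations 7 (2002).
\bibitem{EGPV} P. Esposito, N. Ghoussoub, A. Pistoia and G. Vaira, \emph{Sign-changing solutions for critical equations with Hardy potential}, arXiv:1709.04888.
\bibitem{FMNP} A. J. Fern\'andez, M. Medina, S. L. N. Neves and A. Pistoia, \emph{New solutions of the Brezis--Nirenberg problem in dimension three}, arXiv:2612.30800.
\bibitem{GMR} N. Ghoussoub, S. Mazumdar and F. Robert, \emph{The Hardy--Schr\"odinger operator on the Poincar\'e ball: compactness and multiplicity}, arXiv:1804.05991.
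\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. Math. Suppl. Stud. 7A (1981).
\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981).
\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989).
\bibitem{NPW} S. L. N. Neves, A. Pistoia and W. Wang, \emph{New nodal blow-up profiles for the Brezis--Nirenberg problem}, arXiv:2612.31298.
\bibitem{NT} W.-M. Ni and I. Takagi, \emph{Locating the peaks of least-energy solutions to a semilinear Neumann problem}, Duke Math. J. 70 (1993).
\bibitem{ST} K. Sandeep and C. Tintarev, \emph{A subset of Caffarelli--Kohn--Nirenberg inequalities in the hyperbolic space $\mathbb H^N$}, Ann. Mat. Pura Appl. 196 (2017).
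\bibitem{SWY} L. Sun, J. Wei and W. Yang, \emph{On Brezis' first open problem: a complete solution}, arXiv:2503.06904.
\end{thebibliography}

\end{document}
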